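\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[most]{tcolorbox}
\usepackage[hidelinks]{hyperref}
\usepackage[nameinlink,capitalize]{cleveref}

\newtcolorbox[auto counter, number within=section]{wbox}{colback=white,colframe=black,
  fonttitle=\bfseries,title=Problem~\thetcbcounter,boxrule=0.5pt,arc=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\crefname{observation}{Observation}{Observations}

\newcommand{\cc}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\SymP}{\cc{S_2^P}}
\newcommand{\prS}{\cc{prS_2^P}}
\newcommand{\PprS}{\cc{P^{prS_2^P}}}
\newcommand{\ZPPNP}{\cc{ZPP^{NP}}}
\newcommand{\ZPPtwo}{\cc{ZPP^{NP[2]}}}
\newcommand{\AMco}{\cc{AM\cap coAM}}
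\newcommand{\UPco}{\cc{UP\cap coUP}}
\newcommand{\USig}{\cc{U\Sigma_2^P}}
\newcommand{\Land}[1]{\ensuremath{\textsc{Landslide}_{#1}}}
\newcommand{\bits}[1]{\{0,1\}^{#1}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\load}{load}

\title{Symmetric Alternation Cannot Certify a Landslide:\\ An Oracle Separating \SymP{} from \ZPPNP{}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In symmetric alternation, two provers with opposite claims each send one message to a polynomial-time referee.
The resulting class \SymP{} contains the existence problems for Condorcet winners and for strongly popular partitions, and Cai proved in 2001 that it is contained in \ZPPNP{}.
The converse has remained open, and to our knowledge no oracle separating the two classes was known.

We construct such an oracle. Relative to it, \SymP{} does not even contain \AMco{}.
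The hard problem asks who won an exponentially large election with two candidates, given that the result is a landslide and that each ballot is hidden in a large box.
This problem is unambiguous, and a zero-error algorithm solves it with two \cc{NP} queries.
Yet symmetric alternation needs exponential time for it, even with adaptive access to promise problems.

The proof rests on a general locking theorem. For every referee, one can plant a few marks in the input so that one fixed prover is unlikely to have a winning message when the remaining marks are scattered sparsely at random.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Many questions in social choice ask whether one of exponentially many outcomes beats all the others.
A recent example is due to Gilboa \cite{Gil26}, who shows that the existence of a strongly popular partition in additively separable and fractional hedonic games is complete for the class \cc{PCW} of Condorcet winner problems.
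Such problems are \emph{unambiguous}: they have at most one witness.
Gilboa, Goldberg, Koutsoupias and Nisan \cite{GGKN25} organize them into classes, among them \cc{PCW} and the class \cc{PTW} of tournament winner problems, and locate these classes in the chain
\[
\cc{P^{NP}}\subseteq\cc{PCW}\subseteq\cc{PTW}\subseteq\SymP\subseteq\ZPPNP\subseteq\cc{\Sigma_2^P\cap\Pi_2^P}.
\]
All their classes of unambiguous problems lie in \SymP{}, the class of symmetric alternation \cite{Can96,RS98}.
It is through Cai's theorem $\SymP\subseteq\ZPPNP$ \cite{Cai07} that they obtain randomized algorithms with an \cc{NP} oracle.

This raises the question of whether Cai's theorem is an equivalence.
Does membership in \SymP{} say anything more than membership in \ZPPNP{}?
The question is as old as the theorem, and there are reasons to hope for a simulation in the other direction.
Symmetric alternation absorbs the randomness of \cc{BPP} and \cc{MA} \cite{Can96,RS98}.
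Cai and Chakaravarthy \cite{CC06}, who state the reverse inclusion as open, prove it for zero-error algorithms that make a single \cc{NP} query.
All of these simulations relativize.

We show that no relativizing simulation exists, already for two queries.
Definitions are given in \cref{sec:prelims}.

\begin{theorem}
\label{thm:oracle}
There are an oracle $A$ and a language $L$ such that, relative to $A$,
\[
L\in\AMco,\qquad L\in\ZPPtwo,\qquad L\notin\PprS.
\]
In particular, relative to $A$ we have $\AMco\not\subseteq\SymP$ and $\SymP\ne\ZPPNP$.
\end{theorem}

\begin{theorem}
\label{thm:unambiguous}
Relative to the same oracle, $L$ and its complement belong to \USig{}, and $L\in\cc{PTW}^{B}$ for a language $B\in\UPco$.
Hence, relative to $A$, we have $\USig\cap\ZPPNP\not\subseteq\SymP$ and $(\SymP)^{\UPco}\ne\SymP$.
\end{theorem}

Behind the negative part of \cref{thm:oracle} is an exponential lower bound in the query model.
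It holds for \emph{programs}, which are decision trees that may consult a two-prover contest at every node.

\begin{theorem}
\label{thm:query}
For all sufficiently large $n$, every program that solves \Land{n} has cost greater than $2^{n/11}/3$.
\end{theorem}

These results concern black-box computation.
An unrelativized separation would imply $\cc{P}\ne\cc{NP}$, and under standard hardness assumptions $\ZPPNP=\cc{P^{NP}}$ \cite{KvM02}.
\Cref{thm:oracle} shows that an unconditional proof of $\ZPPNP=\SymP$, or even of $\AMco\subseteq\SymP$, needs nonrelativizing techniques.

\subsection{The Role of Hidden Ballots}
In \Land{n}, each of $2^{3n}$ voters supports one of two candidates, and almost all of them agree.
If every vote were stored at a known position, sampling would reveal the winner, and symmetric alternation could solve the problem as well.
In the known simulations of sampling, the referee reads votes at positions that depend on \emph{both} messages.

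We store each vote under a serial number that the voter chooses from $2^n$ possibilities.
Anyone who is told the serial number can check the vote.
An honest prover knows every serial number, but she does not see her opponent's message, so she cannot tell which ones the referee will need.
This defeats the known simulations.
The work lies in ruling out all others, including those whose messages encode serial numbers in indirect ways.

\subsection{On Unambiguous Problems}
The classes \cc{PCW}, \cc{PTW} and \cc{PMA} of \cite{GGKN25} capture all the unambiguous $\cc{\Sigma_2^P}$ problems considered in that work.
\Cref{thm:unambiguous} gives a relativized problem that is unambiguous and has a very simple randomized algorithm, but belongs to none of them.
It also shows that the inclusion $\cc{PTW}\subseteq\SymP$ depends on the contestants being compared deterministically.
If the outcome of each comparison is instead certified by a unique short proof, then the inclusion fails relative to an oracle.

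\Cref{sec:related} reviews earlier work and \cref{sec:prelims} fixes the model.
\Cref{sec:sketch} explains the ideas of the proof.
\Cref{sec:locking} proves the locking theorem, and \cref{sec:landslide} derives \cref{thm:oracle,thm:unambiguous,thm:query} from it.

\section{Related Literature}
\label{sec:related}
Russell and Sundaram \cite{RS98} and Canetti \cite{Can96} introduced \SymP{}.
The class became prominent through the Karp--Lipton collapse in \cite{Cai07}, and later through near-maximum circuit lower bounds for its exponential-time analogue \cite{CHR24,Li24}.
Both lines of work have since moved to smaller classes \cite{KP24,HV26,RW26}, and black-box separations among related search problems have been found \cite{KP24,FGIM26}.
Chakaravarthy and Roy \cite{CR11} showed that $\cc{P^{prMA}}\subseteq\SymP\subseteq\cc{P^{prAM}}$.
Approximating the value of a succinct zero-sum game is complete for the promise class \prS{} \cite{FIKU08}, so our lower bound also covers algorithms that use such approximations as a subroutine.
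The class $(\SymP)^{\cc{NP\cap coNP}}$ appears in the collapse results of \cite{CCHO05}.

The closest earlier oracle results are of three kinds, and none of them separates \SymP{} from \ZPPNP{}.
First, Santha \cite{San89} separated \cc{AM} from $\cc{\Sigma_2^P}$, and B\"ohler, Gla{\ss}er and Meister \cite{BGM06} did the same for the subclass \cc{SBP}. Their languages necessarily lie outside \ZPPNP{}.
Second, there are oracles separating \cc{BPP} from $\cc{P^{NP}}$ \cite{MV96}, and $\USig\cap\cc{\Pi_2^P}$ from $\cc{P^{NP}}$ \cite{FY96}. These give lower bounds only against $\cc{P^{NP}}$.
Third, Vereshchagin \cite{Ver92} separated \AMco{} from \cc{PP}, but \cc{PP} does not contain even $\cc{P^{NP}}$ relative to all oracles \cite{Bei94}.
Our hard problem has the same shape as the problems in \cite{San89,Ver92}, namely a gap majority of hidden witnesses. The lower bound is what is new.

The proof uses three familiar tools.
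Repeatedly eliminating half of the remaining candidates is the method of Littlestone's halving algorithm \cite{Lit88} and of Cai's simulation \cite{Cai07}.
Our potential function is in the style of Erd\H{o}s and Selfridge \cite{ES73}.
We describe sparse randomness by spreadness, as in work on sunflowers \cite{ALWZ21}.

\section{Preliminaries}
\label{sec:prelims}
A promise problem is in \prS{} if there is a polynomial-time predicate $M$ with the following properties, where $y$ and $z$ range over strings of a fixed polynomial length.
On every yes-instance $q$, some $y$ satisfies $M(q,y,z)=1$ for all $z$.
On every no-instance $q$, some $z$ satisfies $M(q,y,z)=0$ for all $y$.
The class \SymP{} consists of the languages in \prS{}.
A language is in \PprS{} if, for some problem $\Pi\in\prS$, one polynomial-time machine decides it with every oracle that agrees with $\Pi$ on the promise.
Clearly $\SymP\subseteq\PprS$.

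We write \ZPPtwo{} for zero-error polynomial time with at most two \cc{NP} queries and success probability at least $2/3$, and we write $\USig=\cc{UP^{NP}}$.
The class \cc{PTW} consists of the languages that reduce to deciding whether a tournament, given by a circuit, has a vertex that beats all others.
The following known result is needed only for \cref{thm:unambiguous}.

\begin{proposition}[\cite{KP24,GGKN25}]
\label{prop:known}
For every oracle $B$, we have $\cc{BPP}^B\subseteq\cc{PTW}^B\subseteq(\SymP)^B\cap\cc{UP}^{\cc{NP}^B}$.
\end{proposition}

Korten and Pitassi \cite{KP24} place \cc{BPP} in the linear ordering class $\cc{L_2^P}$, and \cite{GGKN25} prove that $\cc{L_2^P}\subseteq\cc{PTW}\subseteq\SymP\cap\USig$. These proofs relativize.

We turn to the query model.
Let $\Omega$ be a finite set of \emph{positions}.
An \emph{input} is a set $x\subseteq\Omega$, and its elements are called \emph{marks}.
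A decision tree asks whether positions are marked and outputs $0$ or $1$.
We assume that it never asks about the same position twice in one run.

\begin{definition}
\textbf{(Referee).}
A \emph{referee of cost $k$} is a family of decision trees $M_{y,z}$ of depth at most $k$, indexed by $y,z\in\bits{k}$.
We call $y$ a \emph{message of side $1$} and $z$ a \emph{message of side $0$}.
The message $y$ \emph{wins on $x$} if $M_{y,z}(x)=1$ for all $z$.
The message $z$ \emph{wins on $x$} if $M_{y,z}(x)=0$ for all $y$.
A side wins if one of its messages does.
\end{definition}

At most one side wins on a given input, and possibly neither does.

\begin{definition}
\textbf{(Program).}
A \emph{program of cost $k$} is a binary tree of depth at most $k$.
Each internal node carries a referee of cost $k$ and has two outgoing edges, labeled $0$ and $1$.
Each leaf carries an output.
A root-to-leaf path is \emph{valid on $x$} if, whenever it leaves a node along edge $b$, side $1-b$ of that node does not win on $x$.
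The program \emph{solves} a problem if, on every input satisfying the promise, every valid path ends with the correct output.
\end{definition}

A program with one internal node models \SymP{}, and general programs model \PprS{}.
An ordinary query to a position is a referee that ignores both messages.
By padding messages with ignored bits, a program of cost $k$ can be regarded as a program of any larger cost.

\begin{definition}
\textbf{(Spread set).}
A random set $R\subseteq\Omega$ is \emph{$\varepsilon$-spread} if $\Pr[E\subseteq R]\le\varepsilon^{|E|}$ for every $E\subseteq\Omega$.
\end{definition}

Finally, we define the hard problem.
A \emph{voter} is a pair $(d,i)\in\bits{2n}\times\bits{n}$, and $d$ is her \emph{district}.
There are thus $2^{2n}$ districts with $2^n$ voters each.
Let $\Omega_n=\bits{4n+1}$.
We read a position as a tuple $(d,i,b,r)$ consisting of a voter $(d,i)$, a candidate $b\in\{0,1\}$ and a serial number $r\in\bits{n}$.

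\begin{wbox}
\Land{n}\\
\textbf{Input:} A set $x\subseteq\Omega_n$.\\
\textbf{Promise:} Every voter $(d,i)$ has exactly one mark $(d,i,b,r)\in x$, and we say that she votes for $b$. One of the two candidates receives fewer than $2^n$ votes.\\
\textbf{Question:} Which candidate receives the majority of the votes?
\end{wbox}

\section{Proof Sketch for Main Results}
\label{sec:sketch}
\subsection{Overview of the Argument}
Consider a single referee of cost $k$.
We plant a set $\rho$ of $\mathrm{poly}(k)$ marks that \emph{locks out} one side: if all further marks are sparse and random, then that side is unlikely to have a winning message.
We then let all remaining voters vote for the candidate of that side, with random serial numbers.
The result is a landslide that the honest prover cannot certify.

If the outcome of every pair of messages were known, some message would beat half of the opposing messages, and $O(k)$ such choices would eliminate one side.
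However, the outcomes depend on marks that have not been placed yet.
We therefore halve a set of \emph{hypotheses} instead.
A hypothesis is a message together with a small set $S$ of marks that it expects to find.
Two hypotheses can be played against each other by adding both of their sets to the input.
In each step we choose a hypothesis that beats half of the other side, and we plant its marks.
Its message becomes a \emph{trial} that any future winner of the other side has to pass.

\subsection{Two Obstacles}
The first obstacle is that a real winner must be described by a hypothesis.
The number of trials exceeds the permitted size of $S$, and a winner might find a new mark in each trial.
Random marks cause no trouble, since a message of $k$ bits can locate only $O(k)$ of them.
But the marks that we plant in later steps are not random, and a message may anticipate many of them.
We control this with a potential that is large whenever some message can find many marks, and we plant only sets that keep the potential small.

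The second obstacle comes from this restriction.
We must discard the hypotheses that we refuse to plant, and the real winner's hypothesis must not be among them.
A cap on the potential would not ensure this, because the construction could end exactly at the cap and the random marks could then exceed it.
We therefore bound the contribution of \emph{each individual mark}, given the marks before it.
This condition survives the deletion of marks, and random marks satisfy it.
Hence every small set drawn from later plantings and from the random marks satisfies it too.
Since we plant only polynomially many marks, the total potential stays small.

\section{Locking a Program}
\label{sec:locking}
This section proves the following theorem, which makes no reference to elections.

\begin{theorem}
\label{thm:locking}
Let $\II$ be a nonempty family of subsets of $\Omega$ that is closed under taking subsets, and let $k\ge\max\{7,\log_2(|\Omega|+1)\}$ be an integer.
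For every program of cost $k$ there are a set $\rho\in\II$ with $|\rho|\le12k^4$ and a root-to-leaf path $\gamma$ with the following property.
If $R$ is $(3k)^{-11}$-spread and always satisfies $\rho\cup R\in\II$, then $\gamma$ is valid on $\rho\cup R$ with probability at least $9/10$.
\end{theorem}

\subsection{Setup of the Construction}
Fix a program of cost $k$, and set
\[
s=2k+2,\qquad G=4^k,\qquad \Delta=\frac{G}{12k^4},\qquad \delta=\frac1{20k^4},\qquad \varepsilon=(3k)^{-11}.
\]
We build $\gamma$ by walking down from the root.
The walk visits at most $k$ internal nodes.
We identify a message of a visited node by the index of that node along the walk, its side, and its string.
Thus all messages belong to the fixed set
\[
W=\{1,\dots,k\}\times\{0,1\}\times\bits{k},\qquad |W|\le G.
\]

At each node we perform some \emph{steps}, numbered consecutively over the whole walk.
Step $j$ selects a message $w_j$ of the current node and enlarges the planted set from $\rho_{j-1}$ to $\rho_j$, starting with $\rho_0=\emptyset$.
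\emph{Time $j$} is the period after step $j$ and before step $j+1$.
The following notions at time $j$ depend only on the first $j$ steps.

\begin{definition}
\label{def:trace}
\textbf{(Trials and traces).}
Suppose that $w\in W$ belongs to the same node as $w_i$ and to the opposite side.
Then \emph{trial $i$ of $w$} is the decision tree that the referee of this node uses for the messages $w$ and $w_i$.
Other messages have no trial $i$.

A pair $(w,B)$ with $w\in W$ and $B\subseteq\Omega$ is a \emph{trace at time $j$} if for every $a\in B$ there is a trial $i\le j$ of $w$ such that
\[
a\notin\rho_i\quad\text{and}\quad\text{trial $i$ of $w$, run on $\rho_i\cup B$, queries $a$.}
\]
The set of traces at time $j$ is denoted $\TT_j$.
\end{definition}

Informally, $B$ is a set of late marks that $w$ would find if they were present.
Note that $\TT_0=W\times\{\emptyset\}$ and that $\TT_{j-1}\subseteq\TT_j$.

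\begin{definition}
\textbf{(Potential and load).}
For $B,x\subseteq\Omega$ let $\wt(B,x)=2^{|B|}\,\delta^{|B\setminus x|}$.
The \emph{potential} of $x$ and the \emph{load} of a position $a$ over $x$ at time $j$ are
\[
g_j(x)=\sum_{(w,B)\in\TT_j}\wt(B,x),
\qquad
\load_j(a,x)=\sum_{(w,B)\in\TT_j:\ a\in B}\wt(B,x\cup\{a\}).
\]
\end{definition}

The weight $\wt(B,x)$ is nondecreasing in $x$, and adding $a$ to $x$ changes it only if $a\in B$. This gives the following.

\begin{observation}
\label{obs:load}
If $j\le j'$ and $x\subseteq x'$, then $\load_j(a,x)\le\load_{j'}(a,x')$.
Moreover, $g_j(x\cup\{a\})\le g_j(x)+\load_j(a,x)$.
\end{observation}

\begin{definition}
\textbf{(Admissible set).}
A set $S\subseteq\Omega$ is \emph{admissible at time $j$} if $\rho_j\cup S\in\II$ and the elements of $S\setminus\rho_j$ can be ordered as $a_1,\dots,a_m$ so that
\[
\load_j\bigl(a_l,\ \rho_j\cup\{a_1,\dots,a_{l-1}\}\bigr)\le\Delta\qquad\text{for all }l\le m.
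\]
\end{definition}

We now describe what happens at an internal node.
A \emph{hypothesis} is a pair $(w,S)$, where $w$ is a message of this node and $S\subseteq\Omega$ has size at most $s$.
On arrival at the node, let $H_b$ be the set of all hypotheses whose message has side $b$, for $b\in\{0,1\}$.
Then repeat the following, where $j$ denotes the current time.
\begin{enumerate}
\item \emph{Pruning.} Remove from $H_0$ and $H_1$ every $(w,S)$ for which $S$ is not admissible at time $j$.
\item \emph{Leaving.} If $H_b=\emptyset$ for some $b$, then fix such a $b$ and leave the node along edge $1-b$.
\item \emph{Planting.} Otherwise, let every $(w,S)\in H_1$ play a \emph{duel} against every $(w',S')\in H_0$: run the referee's tree for $w$ and $w'$ on the input $\rho_j\cup S\cup S'$. The output is the side that wins the duel.
One side wins at least half of all duels, so some hypothesis $(w^*,S^*)$ wins at least half of its own duels.
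Perform step $j+1$ by setting $w_{j+1}=w^*$ and $\rho_{j+1}=\rho_j\cup S^*$.
Plant the marks of $S^*\setminus\rho_j$ one at a time, in an order that witnesses admissibility.
Remove all hypotheses that lost their duel against $(w^*,S^*)$.
\end{enumerate}
When the walk reaches a leaf, let $\gamma$ be the path it took, let $t$ be the total number of steps, and let $\rho=\rho_t$.

\subsection{Correctness of the Construction}
We first check that the construction ends and plants few marks.

\begin{lemma}
\label{lem:size}
At most $5k^2$ steps are performed at each node.
Consequently $t\le5k^3$ and $|\rho|\le12k^4$, and every trace $(w,B)$ has $|B|\le5k^3$.
Moreover, $\rho\in\II$.
\end{lemma}
\begin{proof}
There are at most $(|\Omega|+1)^s\le2^{ks}$ sets of size at most $s$.
Hence $|H_0|\,|H_1|\le2^{2k(s+1)}$ on arrival at a node.
Each step at least halves this product, and a step is performed only when the product is at least $1$.
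So there are at most $2k(s+1)+1=4k^2+6k+1\le5k^2$ steps at the node, as $k\ge7$.

The walk visits at most $k$ internal nodes and each step plants at most $s$ marks.
Thus $t\le5k^3$ and $|\rho|\le5k^3(2k+2)\le12k^4$.
A message has trials only at its own node, and each trial makes at most $k$ queries, so $|B|\le5k^3$.
Finally, $\emptyset\in\II$ and only admissible sets are planted, so $\rho\in\II$.
\end{proof}

A step changes the potential in two ways: it plants marks, and it creates new traces.
The next lemma shows that the second effect is small.

\begin{lemma}
\label{lem:newtrial}
For $1\le j\le t$ we have $g_j(\rho_j)\le(1+2\delta)^k\,g_{j-1}(\rho_j)$.
\end{lemma}
\begin{proof}
Let $(w,B)\in\TT_j$.
Let $B'$ be the set of those $a\in B$ for which the condition of \cref{def:trace} is met by some trial $i<j$.
For every trial $i<j$ of $w$, each element of $B$ that is queried in the run on $\rho_i\cup B$ lies in $\rho_i\cup B'$.
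The runs on $\rho_i\cup B$ and on $\rho_i\cup B'$ therefore coincide, and so $(w,B')\in\TT_{j-1}$.

Every element of $B\setminus B'$ lies outside $\rho_j$ and is queried by trial $j$ of $w$ on $\rho_j\cup B$.
Let $I\subseteq\{1,\dots,k\}$ be the set of indices $q$ such that the $q$th query of this run is to an element of $B\setminus B'$.
If $w$ has no trial $j$, then $B=B'$ and we put $I=\emptyset$.
In both cases $|I|=|B\setminus B'|$, and hence
\[
\wt(B,\rho_j)=\wt(B',\rho_j)\,(2\delta)^{|I|}.
\]

The triple $(w,B',I)$ determines $B$.
Indeed, we can replay trial $j$, answering the $q$th query positively exactly when $q\in I$ or the queried position lies in $\rho_j\cup B'$.
The positions queried at the indices in $I$ then form $B\setminus B'$.
Summing over all $(w,B')\in\TT_{j-1}$ and all $I\subseteq\{1,\dots,k\}$ proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:potential}
It holds that $g_t(\rho)\le4G$.
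\end{lemma}
\begin{proof}
Initially $g_0(\emptyset)=|W|\le G$.
The set planted in step $j$ is admissible at time $j-1$, so \cref{obs:load} gives
\[
g_{j-1}(\rho_j)\le g_{j-1}(\rho_{j-1})+\Delta\,|\rho_j\setminus\rho_{j-1}|.
\]
Together with \cref{lem:newtrial,lem:size}, induction on $j$ yields
\[
g_t(\rho)\le(G+\Delta|\rho|)(1+2\delta)^{kt}\le2G\,e^{10k^4\delta}=2G\,e^{1/2}\le4G.\qedhere
\]
\end{proof}

We next add the random marks.
Call an input $x$ with $\rho\subseteq x\in\II$ \emph{quiet} if both of the following hold:
\begin{enumerate}[label=(Q\arabic*)]
\item $\load_t(a,x)\le\Delta$ for every $a\in x\setminus\rho$.
\item Every trace $(w,B)\in\TT_t$ with $B\subseteq x$ has $|B|\le s$.
\end{enumerate}

\begin{lemma}
\label{lem:quiet}
If $R$ is $\varepsilon$-spread and always satisfies $\rho\cup R\in\II$, then $\rho\cup R$ is quiet with probability at least $9/10$.
\end{lemma}
\begin{proof}
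The set $R\setminus\rho$ is also $\varepsilon$-spread, so we may assume that $R$ is disjoint from $\rho$.
Write $x=\rho\cup R$ and
\[
D=\sum_{(w,B)\in\TT_t:\ B\cap R\ne\emptyset}\wt(B,x).
\]
Fix a trace $(w,B)\in\TT_t$ and let $m=|B\setminus\rho|$.
By considering the possible values $E$ of $B\cap R$, we see that the expected contribution of this trace to $D$ is at most
\[
2^{|B|}\sum_{\emptyset\ne E\subseteq B\setminus\rho}\varepsilon^{|E|}\delta^{m-|E|}
=\wt(B,\rho)\Bigl(\bigl(1+\varepsilon/\delta\bigr)^m-1\Bigr).
\]
By \cref{lem:size} we have $m\varepsilon/\delta\le100k^7\varepsilon\le1$.
Since $e^u-1\le2u$ for $0\le u\le1$, the last factor is at most $200k^7\varepsilon$.
\Cref{lem:potential} now gives $\mathbb{E}[D]\le800k^7\varepsilon G$, and Markov's inequality gives
\[
\Pr[D>\Delta]\le9600\,k^{11}\varepsilon=\frac{9600}{3^{11}}<\frac1{10}.
\]

Suppose that $D\le\Delta$.
For $a\in R$, every term of $\load_t(a,x)$ is a term of $D$, which proves (Q1).
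Traces that avoid $R$ have the same weight over $x$ as over $\rho$, so $g_t(x)\le g_t(\rho)+D\le5G<2^{2k+3}$.
A trace with $B\subseteq x$ contributes $2^{|B|}$ to $g_t(x)$.
Hence $|B|\le2k+2=s$, which proves (Q2).
\end{proof}

It remains to show that a real winner can never be eliminated.

\begin{lemma}
\label{lem:valid}
The path $\gamma$ is valid on every quiet input.
\end{lemma}
\begin{proof}
Let $x$ be quiet.
Consider a node that $\gamma$ leaves along edge $1-b$, so that $H_b$ became empty there.
Suppose that a message $w$ of side $b$ wins on $x$ at this node.
We exhibit a hypothesis that belongs to $H_b$ initially and is never removed, which is a contradiction.

Let $S$ be the set of all $a\in x$ such that, for some trial $i$ of $w$, we have $a\notin\rho_i$ and this trial queries $a$ when run on $x$.
For every trial $i$ of $w$ we have $\rho_i\cup S\subseteq x$, and every mark that the trial finds in $x$ lies in $\rho_i\cup S$.
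Therefore,
\begin{equation}
\label{eq:same}
\text{trial $i$ of $w$ has the same run on $\rho_i\cup S$ as on $x$.}
\end{equation}
It follows that $(w,S)\in\TT_t$.
By (Q2) we have $|S|\le s$, so $(w,S)$ belongs to $H_b$ on arrival at the node.

\emph{The hypothesis is not removed by a planting.}
Suppose that step $i$ at this node selects a hypothesis $(w_i,S^*)$ of side $1-b$.
Its duel with $(w,S)$ is trial $i$ of $w$, run on $\rho_{i-1}\cup S^*\cup S=\rho_i\cup S$.
By \eqref{eq:same} the output is the same as on $x$.
This output is $b$, because $w$ wins on $x$.

\emph{The hypothesis is not removed by pruning.}
We show that $S$ is admissible at every time $j\le t$.
First, $\rho_j\cup S\subseteq x\in\II$, so $\rho_j\cup S\in\II$.
Next, order the marks of $x$ by listing those of $\rho$ in the order in which they were planted, followed by the others in any order.
Give $S\setminus\rho_j$ the induced order.
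Let $a\in S\setminus\rho_j$, and let $P$ consist of $\rho_j$ and the elements of $S\setminus\rho_j$ that precede $a$.
We need $\load_j(a,P)\le\Delta$.

\emph{Case 1:} The mark $a$ was planted in some step $i$. Then $i-1\ge j$.
Let $P'$ be the set of all marks planted before $a$, so that $P\subseteq P'$.
Step $i$ used an order witnessing admissibility at time $i-1$.
By \cref{obs:load}, we get $\load_j(a,P)\le\load_{i-1}(a,P')\le\Delta$.

\emph{Case 2:} We have $a\in x\setminus\rho$.
By \cref{obs:load} and (Q1), we get $\load_j(a,P)\le\load_t(a,x)\le\Delta$.

Thus $(w,S)$ remains in $H_b$, contradicting the fact that $H_b$ became empty.
\end{proof}

\Cref{thm:locking} follows from \cref{lem:size,lem:quiet,lem:valid}. \qed

\section{The Complexity of Landslides}
\label{sec:landslide}
\subsection{The Query Lower Bound}
\begin{proof}[Proof of \cref{thm:query}]
Let $k=\lfloor2^{n/11}/3\rfloor$.
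For sufficiently large $n$ we have $k\ge\max\{7,4n+2\}$, and thus $k\ge\log_2(|\Omega_n|+1)$.
Also, $12k^4<(3k)^{11}\le2^n$.

Consider any program of cost $k$.
Let $\II$ consist of the subsets of $\Omega_n$ that contain at most one mark of each voter.
Take $\rho$ and $\gamma$ from \cref{thm:locking}, and let $b$ be a candidate different from the output at the end of $\gamma$.
For every voter $(d,i)$ who has no mark in $\rho$, choose $r\in\bits{n}$ independently and uniformly, and put $(d,i,b,r)$ into $R$.

The set $R$ is $2^{-n}$-spread and hence $(3k)^{-11}$-spread.
The input $\rho\cup R$ always contains exactly one mark of each voter.
At most $|\rho|<2^n$ voters vote against $b$, so the promise holds and the correct answer is $b$.
By \cref{thm:locking}, the path $\gamma$ is valid on $\rho\cup R$ for some outcome of $R$.
Its output is not $b$, so the program does not solve \Land{n}.
\end{proof}

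\subsection{The Oracle}
Call $A\subseteq\{0,1\}^*$ an \emph{election oracle} if $A\cap\Omega_n$ satisfies the promise of \Land{n} for every $n\ge1$.
For such an oracle, let
\[
L(A)=\{1^n:\ n\ge1\text{ and candidate $1$ has the majority in }A\cap\Omega_n\}.
\]

\begin{lemma}
\label{lem:upper}
Relative to every election oracle $A$, the language $L(A)$ belongs to \AMco{} and to \ZPPtwo{}.
\end{lemma}
\begin{proof}
To verify that candidate $b$ has the majority, Arthur names a random voter, and Merlin must show a mark of this voter for $b$.
The protocol errs only if the voter is in the minority, which has probability less than $2^{-2n}$.

For the zero-error algorithm, choose a random district.
For each $b\in\{0,1\}$, ask the \cc{NP} oracle whether the district contains a mark for $b$.
If exactly one answer is positive, output that candidate. Otherwise, report failure.
An output is always correct, since a candidate who receives all $2^n$ votes of a district cannot be the minority candidate.
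Fewer than $2^n$ of the $2^{2n}$ districts contain a minority voter, so the algorithm fails with probability less than $2^{-n}$.
The case $n=1$ can be hardwired.
\end{proof}

\begin{proof}[Proof of \cref{thm:oracle}]
By \cref{lem:upper}, it suffices to construct an election oracle $A$ with $L(A)\notin\PprS$ relative to $A$.
We use the usual diagonalization in stages \cite{BGS75}.

Enumerate all pairs $(N,M)$ of the following kind.
The predicate $M$ is a clocked polynomial-time machine with oracle $A$, together with a polynomial message length.
It defines a promise problem $\Pi_M^A$, whose yes-instances are those on which side $1$ wins and whose no-instances are those on which side $0$ wins.
The machine $N$ is a clocked polynomial-time machine with access to $A$ and to a second oracle.
We may assume that $N$ never repeats a query.
Every problem in \prS{} relative to $A$ is a restriction of some $\Pi_M^A$.
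So it is enough to ensure, for each pair, that $N$ errs on some input with some second oracle that agrees with $\Pi_M^A$ on its promise.

Start with the election oracle in which every voter votes for $0$ with the all-zero serial number.
At the stage for $(N,M)$, choose a large $n$ such that no string of $\Omega_n$ has been frozen.
Keep $A$ as it is outside $\Omega_n$, and regard $x=A\cap\Omega_n$ as the input.
The computation of $N$ on $1^n$ is then a program over $\Omega_n$.
A query $q$ to the second oracle is the referee with trees $M(q,y,z)$, and a query to a position of $\Omega_n$ is a referee that ignores its messages.
The cost of this program is bounded by a polynomial in $n$ that depends only on $(N,M)$.

If $n$ is large enough, \cref{thm:query} provides an input $x$ that satisfies the promise, together with a path that is valid on $x$ and has the wrong output.
Set $A\cap\Omega_n=x$.
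Freeze $\Omega_n$ and all strings short enough to be queried by $N$ on $1^n$, or by $M$ on any query that $N$ can make on $1^n$.

Validity means that the path answers all queries to $A$ correctly, and that it agrees with $\Pi_M^A$ on every query within the promise.
Later stages do not change this.
Since no query is repeated, the answers along the path extend to a second oracle that agrees with $\Pi_M^A$ on its whole promise.
With this oracle, $N$ errs on $1^n$.
Every stage preserves the property of being an election oracle, so the limit $A$ and the language $L=L(A)$ are as required.
\end{proof}

\subsection{Unambiguity}
\begin{proof}[Proof of \cref{thm:unambiguous}]
Let $B$ be the set of all voters, over all $n$, who vote for candidate $1$ in $A$.
Every voter has exactly one mark, and this mark is the unique certificate of her vote.
Hence $B\in\UPco$ relative to $A$.

Querying $B$ at a random voter shows that $L$ and its complement belong to $\cc{BPP}^B$.
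By \cref{prop:known}, both belong to $\cc{PTW}^B$, to $(\SymP)^B$, and to $\cc{UP}^{\cc{NP}^B}$.
A nondeterministic machine can guess and check a certificate for each answer of $B$, so $\cc{NP}^B\subseteq\cc{NP}^A$.
Therefore $L$ and its complement belong to \USig{} relative to $A$.
The two separations follow because, by \cref{thm:oracle}, $L$ lies in \ZPPNP{} but not in \SymP{} relative to $A$.
\end{proof}

\section{Discussion}
Relative to an oracle, Cai's inclusion $\SymP\subseteq\ZPPNP$ is strict.
The separation has little slack.
One \cc{NP} query with success probability noticeably above $1/2$ can be simulated in \SymP{} \cite{CC06}, whereas two queries cannot be simulated in a relativizing way.
In fact, asking just one of the two queries of \cref{lem:upper} at random, and answering only when it is negative, solves our problem with zero error and success probability at least $(1-2^{-n})/2$.
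For Condorcet winners and strong popularity, this means that the \SymP{} upper bound of \cite{GGKN25} is a strictly stronger black-box guarantee than the randomized algorithm it implies.

Two questions remain beyond our method.
The first is whether $\cc{PTW}=\SymP$, that is, whether the winning message of a prover can always be made the unique winner of a tournament.
\Cref{thm:locking} applies to both classes alike, so it does not distinguish them.
The second is whether a similar lower bound holds in communication complexity.
Our proof uses the fact that a run of the referee is unaffected by marks it does not query, and this fails when a party can send a hash of her entire input.

\end{document}
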